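# Optimal impartial selection by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Klimm proved that their $k$-partition mechanism is impartial and $\frac{k-1}{2k}$-optimal, and that their permutation mechanism is impartial and $\frac12$-optimal, which is best possible. We derive both results, including impartiality, from one short induction and one line of averaging. We then show that the two non-obvious features of the proof are forced. The permutation rule is the only rule that satisfies our lemma, and the theorem is false if votes may have weights.

## 1. The theorem and its known proofs

Let $G$ be a directed graph on a finite nonempty vertex set, without loops or parallel edges. An edge $u\to v$ is a *vote* of $u$ for $v$, and the edges leaving $u$ form the *ballot* of $u$. Write $d(v)$ for the indegree of $v$, and $\Delta$ for the maximum indegree.

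A *mechanism* selects one vertex of each graph, possibly at random. It is *impartial* if no vertex can change its own probability of selection by changing its ballot. It is *$\alpha$-optimal* if the selected vertex $w$ satisfies $\mathbb E\,d(w)\ge\alpha\Delta$ on every graph.

The problem is due to Alon, Fischer, Procaccia and Tennenholtz [1] and to Holzman and Moulin [8]. Alon et al. achieved $\alpha=1/4$ and showed that $\alpha>1/2$ is impossible. Fischer and Klimm closed the gap.

**Theorem** ([7, Theorems 3 and 4]).

(a) For every $k\ge2$, the $k$-partition mechanism is impartial and $\frac{k-1}{2k}$-optimal.

(b) The permutation mechanism is impartial and $\frac12$-optimal.

### Previous proofs

The only earlier proof of (a) that I know is the original one. It analyses a fixed partition, minimizes over the choices of an adversary, and averages over a multinomial distribution. It then proves that the resulting bound is monotone in $\Delta$ and evaluates it at $\Delta=1$. Part (b) follows by letting $k\to\infty$.

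The simplest earlier proof of the bound $1/2$ that I know is by Bousquet, Norin and Vetta [3, Theorem 3]. They use a slight variant of the permutation mechanism, in which the leader keeps collecting votes. They follow the leader's number of valid votes through the run, and average over the rank of a maximum-indegree vertex among its in-neighbours. They do not treat (a). Later analyses [2, 4, 5] build on their observation that the winner has the most votes from earlier vertices.

### What is new

Section 2 proves (a) and (b) together, for the mechanisms of [7] themselves, and uses no outside result. We first delete every edge that does not point forward in the partition. The last block then casts no votes, so removing it gives a single induction for both impartiality and maximality of the winner's score. The only probability computed is the probability that one edge points forward.

The ingredients have precedents. Maximality of the winner's score appears inside the proof of [7, Lemma 3] and, for permutations, in [2, 3]. Averaging edge by edge is how [1] treats $k=2$. The contribution is to show that these ingredients alone give the whole theorem, and to prove them in a few lines.

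For (a), this removes the adversary, the multinomial sum and the monotonicity theorem. For (b), it removes the limit in [7], and the running vote count and rank distribution in [3]. The gain over [3] on (b) alone is modest, since that proof is already short and rests on the same inequality.

The two propositions in Section 3 are, to my knowledge, new. They are not needed for the proof.

## 2. The proof

### The mechanisms

Split the vertices into nonempty blocks $B_1,\dots,B_r$. Call an edge *forward* if it goes from an earlier block to a later one, and **delete all other edges**. The *score* $s(v)$ is the indegree of $v$ in the remaining graph. The *best* vertex of a block is the one with the highest score, with ties broken by a priority order fixed in advance.

> **Scan.** The first candidate $c$ is the best vertex of $B_1$. For $B=B_2,\dots,B_r$ in turn: if some vertex of $B$ has at least $s(c)$ votes from vertices other than $c$, replace $c$ by the best vertex of $B$. The final candidate wins.

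The *$k$-partition mechanism* puts each vertex independently and uniformly into one of $k$ ordered blocks, drops the empty blocks, and runs the scan. The *permutation mechanism* runs the scan on singleton blocks in uniformly random order.

These are the mechanisms of [7]. The variable $d^*$ there is $s(c)$, and uniformly random tie-breaking amounts to drawing a random priority order for each block beforehand. The arbitrary first candidate in [7] corresponds to an arbitrary priority order on $B_1$.

### The induction

**Lemma.** *For fixed blocks and priorities, the scan is impartial and selects a vertex of maximum score.*

*Proof.* We use induction on $r$. If $r=1$, no edges remain and both claims are trivial. Otherwise, let $c$ be the winner on the first $r-1$ blocks, and let $m$ be the highest score in $B_r$.

Ignoring the ballot of $c$ lowers each score by at most one. So $c$ is replaced if $m\ge s(c)+1$, and kept if $m<s(c)$. Hence the winner has score $\max\{s(c),m\}$, which by induction is the maximum score.

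A vertex in $B_r$ has no outgoing edges left, so its ballot affects nothing. Any other vertex $u$ wins exactly when $c=u$ and $u$ survives the last comparison. Neither condition depends on the ballot of $u$: the first by induction, and the second by the definition of the scan. ∎

### The averaging

*Proof of the theorem.* The blocks and priorities are drawn independently of the edges, so the lemma gives impartiality.

Each edge is forward with the same probability $p$. For a random permutation, $p=\frac12$. For a random $k$-partition, the two ends lie in different blocks with probability $1-\frac1k$, and both orders are equally likely, so $p=\frac{k-1}{2k}$.

Let $w$ be the winner, and fix a vertex $v$ with $d(v)=\Delta$. By the lemma and linearity of expectation,

$$
\mathbb E\,d(w)\;\ge\;\mathbb E\,s(w)\;\ge\;\mathbb E\,s(v)\;=\;p\Delta. \qquad\blacksquare
$$

**The bound $1/2$ is best possible** [1]. Take a graph whose only edges are $u\to v$ and $v\to u$. An impartial mechanism selects one of these two vertices, say $u$, with probability at most $1/2$. This stays true after deleting $u\to v$. Then $\Delta=1$, and the winner's expected indegree is at most $1/2$.

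**Remark.** The proof applies to any random ordered partition, drawn independently of the edges, in which every ordered pair of distinct vertices is forward with probability at least $p$. So pairwise independent block labels suffice in (a). Likewise, one coin toss between a fixed order and its reverse achieves $1/2$. Pairing an order with its reverse is the idea of the bidirectional mechanism in [2].

## 3. What cannot be removed

The proof has two non-obvious features: the comparison rule of the scan, and the use of the fact that one ballot changes a score by at most one. Below, $f_u(G)$ is the probability that mechanism $f$ selects $u$ in $G$.

First, for singleton blocks, no other rule satisfies the lemma.

**Proposition 1.** *Consider the graphs on $\{1,\dots,n\}$ in which every edge $u\to v$ has $u<v$. On this class, the scan with blocks $\{1\},\dots,\{n\}$ is the only impartial mechanism, deterministic or randomized, that always selects a vertex of maximum indegree.*

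*Proof.* The scan has these properties by the lemma. Suppose that two different mechanisms $f$ and $g$ have them. Among the graphs $G$ with $f(G)\ne g(G)$, choose one whose set $T$ of maximum-indegree vertices is smallest. Let $z=\max T$.

Two different probability distributions on $T$ differ in at least two places. So $f_u(G)\ne g_u(G)$ for some $u\in T$ with $u<z$.

Form $G'$ by adding the edge $u\to z$ if it is absent, and deleting it if it is present. The set of maximum-indegree vertices becomes $\{z\}$ or $T\setminus\{z\}$, respectively, and both are smaller than $T$. But impartiality gives

$$f_u(G')=f_u(G)\ne g_u(G)=g_u(G'),$$

which contradicts the choice of $G$. ∎

Second, every proof of the theorem must use some restriction on the size of a vote. Allow edges to carry positive integer weights, and let $d(v)$ be the total weight entering $v$. (Deterministic selection with weighted votes is studied in [6].) As before, a mechanism must always select a vertex.

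**Proposition 2.** *With weighted votes, no impartial mechanism on three vertices is $\alpha$-optimal for any $\alpha>2/5$.*

*Proof.* Let $f$ be impartial and $\alpha$-optimal, and let $L\ge2$ be an integer. Let $x,y,z$ be the three vertices in any order. We claim that in the graph whose only edge is $x\to y$, of weight $L$,

$$
f_z\le 1-2\alpha+1/L. \tag{1}
$$

Add the edge $z\to x$ with weight $1$, which leaves $f_z$ unchanged. In the new graph $f_x\ge\alpha$, because deleting the ballot of $x$ leaves $x$ as the only vertex of positive indegree. Also $Lf_y+f_x\ge\alpha L$, so $f_y\ge\alpha-1/L$. Since the three probabilities sum to $1$, this proves (1).

Now take the graph with edges $x\to y$ and $z\to y$, both of weight $L$. By impartiality, the bound (1) applies to both $f_x$ and $f_z$. Therefore

$$
1-f_y\le 2-4\alpha+2/L.
$$

Add the edge $y\to x$ with weight $L^2$, which leaves $f_y$ unchanged. Now $\Delta=L^2$, and the winner's expected indegree is at most $2L+(1-f_y)L^2$. Hence

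$$
\alpha\le 2-4\alpha+4/L.
$$

Letting $L\to\infty$ gives $\alpha\le2/5$. ∎
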